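\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\dbar}{\,\mathchar'26\mkern-12mu d \hspace{0.06em}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\s}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate,1]{leftmargin=2em,label={\rm(\roman*)}}

\title[Irreducible $\triangle_q$-modules with marginal weights]{The Casimir element and the irreducible modules with marginal weights of the universal Askey--Wilson algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

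\begin{abstract}
Let $\F$ be an algebraically closed field and let $q\in\F$ be a root of unity with $q^4\neq1$. Huang showed that the finite-dimensional irreducible modules with marginal weights of the universal Askey--Wilson algebra $\triangle_q$ lie in two families of quotients of Verma modules. He also determined which members of these families are irreducible and which irreducible members are isomorphic. We give a short proof of all these results, in every characteristic. The Casimir element leaves at most eight possible types, up to permutation, for a highest vector in a given module. Seven of them are handled by shifting a basis and the eighth by the determinant of a bidiagonal operator. No analysis of the eigenspaces of the generators is required.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The following conventions are in force throughout. The field $\F$ is algebraically closed, of any characteristic, and $\F^\times$ is its group of units. We write $\N=\{0,1,2,\ldots\}$ and let $x$ be an indeterminate. The scalar $q\in\F^\times$ is a root of unity with $q^4\neq1$, and $\dbar\geq3$ is the order of $q^2$. Thus the solutions of $x^{\dbar}=1$ are the $\dbar$ distinct powers of $q^2$.

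Zhedanov \cite{Z} introduced the Askey--Wilson algebras to encode the bispectrality of the Askey--Wilson polynomials. Terwilliger replaced their scalar parameters by central elements.

\begin{defn}[Definitions 1.2 and 1.3, \cite{T}]
The {\it universal Askey--Wilson algebra} $\triangle_q$ is the unital associative $\F$-algebra with generators $A,B,C$ and central generators $\alpha,\beta,\gamma$, subject to
\begin{align}
BA&=q^2AB+q(q^2-q^{-2})C-q(q-q^{-1})\gamma,\label{BA}\\
CA&=q^{-2}AC-q^{-1}(q^2-q^{-2})B+q^{-1}(q-q^{-1})\beta,\label{CA}\\
BC&=q^{-2}CB-q^{-1}(q^2-q^{-2})A+q^{-1}(q-q^{-1})\alpha.\label{BC}
\end{align}
\end{defn}

These relations show that $A,B,\gamma$ generate $\triangle_q$.

\begin{defn}[\cite{H24}]\label{defn:marginal}
A scalar $\mu\in\F^\times$ is a {\it marginal weight} of a $\triangle_q$-module if the module contains a nonzero vector $v$ with
$$
(B-\mu-\mu^{-1})v=0,\qquad (B-\mu q^2-\mu^{-1}q^{-2})(B-\mu-\mu^{-1})Av=0.
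$$
\end{defn}

The basic examples are the {\it Verma $\triangle_q$-modules}.

\begin{thm}[Section 3, \cite{H15}]\label{thm:Verma}
For each $(a,b,c,\lambda)\in{\F^\times}^4$ there is a $\triangle_q$-module $M_\lambda(a,b,c)$ with a basis $\{m_h\}_{h\in\N}$ such that
$$
Am_h=\theta_hm_h+m_{h+1},\qquad Bm_h=\theta_h^*m_h+\varphi_hm_{h-1},
$$
where $m_{-1}=0$ and
\begin{align*}
\theta_h&=a\lambda^{-1}q^{2h}+a^{-1}\lambda q^{-2h},\qquad
\theta_h^*=b\lambda^{-1}q^{2h}+b^{-1}\lambda q^{-2h},\\
\varphi_h&=a^{-1}b^{-1}\lambda q(q^h-q^{-h})(\lambda^{-1}q^{h-1}-\lambda q^{1-h})\\
&\qquad\times(q^{-h}-abc\lambda^{-1}q^{h-1})(q^{-h}-abc^{-1}\lambda^{-1}q^{h-1}).
\end{align*}
The elements $\alpha,\beta,\gamma$ act on it as the respective scalars
\begin{align*}
\omega&=(b+b^{-1})(c+c^{-1})+(a+a^{-1})(\lambda q+\lambda^{-1}q^{-1}),\\
\omega^*&=(c+c^{-1})(a+a^{-1})+(b+b^{-1})(\lambda q+\lambda^{-1}q^{-1}),\\
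\omega^\e&=(a+a^{-1})(b+b^{-1})+(c+c^{-1})(\lambda q+\lambda^{-1}q^{-1}).
\end{align*}
\end{thm}

If $\lambda=q^n$ then $\varphi_{n+1}=0$, so the $m_h$ with $h>n$ span a submodule. The quotient $V_n(a,b,c)$ has dimension $n+1$. For any $\lambda$ the three sequences above have period $\dbar$, so for $\delta\in\F$ the vectors $\delta m_h-m_{\dbar+h}$ span a submodule. The quotient $W_\lambda^\delta(a,b,c)$ has dimension $\dbar$.

The next four theorems are due to Huang \cite[Theorems 1.6--1.9, 1.11 and 1.14]{H24}. Our purpose is to prove them more simply.

\begin{thm}\label{thm:quotient}
Let $V$ be a finite-dimensional irreducible $\triangle_q$-module.
\begin{enumerate}
\item If $\dim V<\dbar$ then $V$ is isomorphic to some $V_n(a,b,c)$ with $0\leq n\leq\dbar-2$.
\item If $\dim V\geq\dbar$ and $V$ has a marginal weight, then $V$ is isomorphic to some $W_\lambda^\delta(a,b,c)$.
\end{enumerate}
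\end{thm}

Let $\{\pm1\}^3$ act on ${\F^\times}^3$ by inverting coordinates.

\begin{thm}\label{thm:V}
Let $0\leq n\leq\dbar-2$.
\begin{enumerate}
\item $V_n(a,b,c)$ is irreducible if and only if none of the products $a^{\pm1}b^{\pm1}c^{\pm1}$, with independent signs, lies in $\{q^{n-2h+1}\mid 1\leq h\leq n\}$.
\item The assignment $(a,b,c)\mapsto V_n(a,b,c)$ induces a bijection from the $\{\pm1\}^3$-orbits of such triples to the isomorphism classes of $(n+1)$-dimensional irreducible $\triangle_q$-modules.
\end{enumerate}
\end{thm}

Consider the quadruples $(a,b,c,\lambda)$ up to an overall sign. The group $\Sym_4$ acts on them, with the three adjacent transpositions sending $(a,b,c,\lambda)$ to
\begin{equation}\label{S4}
(a,b,c^{-1},\lambda),\qquad \frac{1}{\sqrt{abc\lambda q}}\,(a,b,c,\lambda),\qquad (a^{-1},b,c,\lambda).
\end{equation}

\begin{defn}\label{defn:approx}
Two quintuples $(a,b,c,\lambda,\delta)\in{\F^\times}^4\times\F$ are related by $\approx$ if their quadruples lie in one $\Sym_4$-orbit and they give the same value of
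$$
\tau=\delta+a^{\dbar}\lambda^{-\dbar}+a^{-\dbar}\lambda^{\dbar}.
$$
\end{defn}

\begin{thm}\label{thm:irr}
$W_\lambda^\delta(a,b,c)$ is irreducible if and only if every $(\bar a,\bar b,\bar c,\bar\lambda,\bar\delta)\approx(a,b,c,\lambda,\delta)$ has $\bar\delta\neq0$ or $\bar\lambda^2\notin\{q^{2h}\mid 0\leq h\leq\dbar-2\}$.
\end{thm}

Let ${\bf PM}_{\dbar}$ be the set of quintuples that satisfy this criterion.

\begin{defn}\label{defn:simeq}
Let $\simeq$ be the equivalence relation on ${\F^\times}^4\times\F$ generated by the following moves from $(a,b,c,\lambda,\delta)$:
\begin{enumerate}
\item to any quintuple related to it by $\approx$;
\item to $(a^{-1},b,c,\lambda^{-1}q^{-2},\delta)$, provided that $\lambda^2\in\{q^{2h}\mid0\leq h\leq\dbar-2\}$;
\item to $(a^{-1},b^{-1},c,\lambda^{-1}q^{-2},\delta)$, provided that
\begin{gather}
b^2\lambda^{-2}\notin\{q^{2(\dbar-h+1)}\mid0\leq h\leq\dbar-2\},\label{conda}\\
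\begin{split}\label{condb}
\delta(b^{\dbar}\lambda^{-\dbar}-b^{-\dbar}\lambda^{\dbar})
&=a^{-\dbar}b^{-\dbar}(\lambda^{2\dbar}-1)(a^{\dbar}b^{\dbar}c^{\dbar}\lambda^{-\dbar}q^{\dbar}-1)\\
&\qquad\times(a^{\dbar}b^{\dbar}c^{-\dbar}\lambda^{-\dbar}q^{\dbar}-1).
\end{split}
\end{gather}
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:bijection}
The set ${\bf PM}_{\dbar}$ is closed under $\simeq$. The assignment $(a,b,c,\lambda,\delta)\mapsto W_\lambda^\delta(a,b,c)$ induces a bijection from ${\bf PM}_{\dbar}/\!\simeq$ to the isomorphism classes of $\dbar$-dimensional irreducible $\triangle_q$-modules with marginal weights.
\end{thm}

The proof in \cite{H24} locates marginal vectors in the eigenspaces of $A$ and $B$. This takes closed formulas for several families of coefficients and a long case analysis when eigenvalues collide. It also draws on \cite{H16,H21}. We use the Casimir element instead, to list in advance the parameters that a highest vector can have. Condition \eqref{condb} then appears as the vanishing of one determinant. We quote only two results: Theorem \ref{thm:Verma} and the centrality of the Casimir element \cite{T}.

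Several ingredients have earlier sources. The passage from a marginal weight to a Verma module, and from there to $W_\lambda^\delta(a,b,c)$ by Schur's lemma, follows \cite{H15,H24}. Lemmas \ref{lem:C}, \ref{lem:highest}, \ref{lem:small}, \ref{lem:universal} and \ref{lem:shift} restate, with short proofs, facts found in \cite{H15,H21,H24}. Our coordinates $s_j$ are the four Askey--Wilson parameters divided by $q$, and their symmetry of type $D_4$ is well known \cite[Section 4]{CFGPRV}. Operators like our $X(y)$ serve as raising and lowering operators for $U_q'(\mathfrak{so}_3)$ in \cite{HP}, a technique carried over to Askey--Wilson algebras in \cite{GP}. The first identity of Lemma \ref{lem:factor} is a form of the classical factorization of the Askey--Wilson operator into shift operators \cite[Section 14.1]{KLS}. For related work at roots of unity, which we do not use, see \cite{SZ} on the polynomials and \cite{Y} on the complex skein algebra of the four-punctured sphere.

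The paper is organized as follows. Section \ref{s:coordinates} introduces the coordinates, and Section \ref{s:highest} produces highest vectors from marginal weights. Section \ref{s:Casimir} restricts their types, and Section \ref{s:D} treats the one type that needs a computation. Sections \ref{s:irr}--\ref{s:V} contain the proofs of the four theorems.

\section{The Verma $\triangle_q$-modules in symmetric coordinates}\label{s:coordinates}

A {\it type} is a tuple $\s=(r;s_1,s_2,s_3,s_4)$ of nonzero scalars with $r^2=s_1s_2s_3s_4$. A {\it permutation} of $\s$ reorders the $s_j$ and keeps $r$. Let $e_1,e_2,e_3$ be the first three elementary symmetric functions of the $s_j$. For $J\subseteq\{1,2,3,4\}$ put $s_J=\prod_{j\in J}s_j$. Let $\s^J$ be the type obtained by inverting the $s_j$ with $j\in J$ and replacing $r$ by $r/s_J$. We abbreviate $\s^{\{1,2,3,4\}}$ to $\s^{-1}$.

\begin{lem}\label{lem:dictionary}
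The formula
$$
\s=\Big(\frac{b}{\lambda q};\ \frac{a}{\lambda q},\ \frac{1}{a\lambda q},\ bc,\ \frac bc\Big)
$$
identifies the quadruples $(a,b,c,\lambda)$, up to sign, with the types. The action of $\Sym_4$ becomes its action by permutations.
\end{lem}
\begin{proof}
Given $\s$, the equation $(\lambda q)^{-2}=s_1s_2$ determines $\lambda$ up to sign, and then $a=s_1\lambda q$, $b=r\lambda q$, $c=s_3/b$. The three maps \eqref{S4} fix $r$ and exchange $s_3,s_4$, then $s_2,s_3$, then $s_1,s_2$, respectively.
\end{proof}

In these coordinates the data of Theorem \ref{thm:Verma} read
\begin{gather}
\theta_h=q^{2h+1}s_1+q^{-2h-1}s_1^{-1},\qquad \theta_h^*=q^{2h+1}r+q^{-2h-1}r^{-1},\label{theta}\\
\varphi_h=(1-q^{2h})\psi_h,\qquad\text{where}\quad \psi_h=\frac{1}{rs_1q^{4h}}\prod_{j=2}^4(1-s_1s_jq^{2h}),\label{psi}\\
\omega=e_1+\frac{e_3}{r^2},\qquad \omega^*=\frac{1+e_2+r^2}{r},\qquad \omega^\e=\frac{e_1+e_3}{r}.\label{omega}
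\end{gather}
We write $M(\s)$ for $M_\lambda(a,b,c)$, and identify it with $\F[x]$ by $f(A)m_0\mapsto f(x)$. Thus $A$ is multiplication by $x$ and every submodule is an ideal. Set
$$
p_{j,k}=\prod_{h=0}^{k-1}(x-q^{2h+1}s_j-q^{-2h-1}s_j^{-1}),
$$
so that $m_k=p_{1,k}$.

\begin{lem}\label{lem:parity}
Replacing $\s$ by $\s^J$ fixes $\omega$. It fixes $\omega^*$ and $\omega^\e$ if $|J|$ is even, and exchanges them if $|J|$ is odd. Moreover
\begin{equation}\label{pm}
\omega^*\pm\omega^\e=r^{-1}\prod_{j=1}^4(1\pm s_j).
\end{equation}
\end{lem}
\begin{proof}
We have $\omega=\sum_j(s_j+s_j^{-1})$. The scalars $\omega^*$ and $\omega^\e$ are the sums of $s_K/r$ over the subsets $K$ of even and of odd size, respectively. Passing to $\s^J$ replaces $K$ by its symmetric difference with $J$.
\end{proof}

In the next lemma and in Lemma \ref{lem:factor} we abbreviate $u=q^{2h}$, $s=s_1$, $f=s_2+s_3+s_4$ and $g=s_2s_3+s_2s_4+s_3s_4$. Then
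\begin{equation}\label{expand}
e_1=s+f,\qquad e_3=sg+\frac{r^2}{s},\qquad r\psi_h=\frac1{su^2}-\frac fu+sg-sr^2u.
\end{equation}

\begin{lem}\label{lem:C}
On $M(\s)$ we have
$$
Cm_h=-\frac{m_{h+1}}{q^2ru}+\rho_hm_h-\frac{\varphi_h}{su}\,m_{h-1},\qquad
qr\rho_h=\frac{f+s^{-1}}{u}-\frac{1+q^{-2}}{su^2}.
$$
\end{lem}
\begin{proof}
Solve \eqref{BA} for $C$. The coefficients of $m_{h+1}$ and $m_{h-1}$ are $q^{-1}\theta^*_{h+1}-q\theta^*_h$ and $(q^{-1}\theta_h-q\theta_{h-1})\varphi_h$, each divided by $q^2-q^{-2}$, and these have the stated values. The coefficient of $m_h$, multiplied by $(q+q^{-1})r$, is the sum of
\begin{align*}
r(\omega^\e-\theta_h\theta_h^*)&=f+sg-q^2sr^2u^2-\frac1{q^2su^2},\\
r\,\frac{q^{-1}\varphi_{h+1}-q\varphi_h}{q-q^{-1}}&=-f-sg+q^2sr^2u^2+\frac{(1+q^{-2})(f+s^{-1})}{u}-\frac{1+q^{-2}+q^{-4}}{su^2}.\qedhere
\end{align*}
\end{proof}

Let $T(x)$ be the polynomial with $T(z+z^{-1})=z^{\dbar}+z^{-\dbar}$. Substituting $x=z+z^{-1}$ shows that
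\begin{equation}\label{T}
p_{j,\dbar}=T(x)-T(qs_j+q^{-1}s_j^{-1}).
\end{equation}
Hence $T(A)-T(\theta_0)$ sends $m_h$ to $m_{h+\dbar}$. By periodicity, $T(A)$ commutes with the action of $\triangle_q$ on $M(\s)$. Furthermore $W_\lambda^\delta(a,b,c)$ equals
$$
W(\s,\tau):=\F[x]/(T(x)-\tau),
$$
where $\tau=\delta+T(\theta_0)$ is the scalar of Definition \ref{defn:approx}. Write $w_h$ for the image of $m_h$. Then $w_0,\ldots,w_{\dbar-1}$ is a basis and $w_{\dbar}=\delta w_0$. In terms of the pairs $(\s,\tau)$, the relation $\approx$ permutes $\s$ and keeps $\tau$.

\section{The marginal weights and the highest vectors}\label{s:highest}

Let $y$ be a nonzero scalar or a central indeterminate, and put
\begin{gather*}
P(y)=B-qy-q^{-1}y^{-1},\qquad X(y)=q^{-1}A+qyC,\\
E(y)=(y-y^{-1})X(y)-y\alpha+\gamma.
\end{gather*}
Write $\equiv$ for congruence modulo left multiples of $P(y)$. Moving $B$ to the right by \eqref{BA} and \eqref{BC} gives
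\begin{align}
P(q^2y)A&\equiv(q^2-q^{-2})y^{-1}X(y)-q(q-q^{-1})\gamma,\label{PA}\\
P(q^{-2}y)X(y)&=(qA+q^{-1}yC)P(y)+(q-q^{-1})(y\alpha-\gamma).\notag
\end{align}
Since $P(q^{-2}y)=P(y)+(q-q^{-1})(y-y^{-1})$, the second identity yields
\begin{equation}\label{PX}
P(y)X(y)\equiv-(q-q^{-1})E(y),\qquad P(q^{-2}y)E(y)\equiv0.
\end{equation}
By \eqref{PA} and \eqref{PX}, the following are equivalent for a vector $v\in\ker P(y)$:
\begin{equation}\label{marginal}
P(q^2y)P(y)Av=0\iff P(y)X(y)v=0\iff E(y)v=0.
\end{equation}
So $qy$ is a marginal weight exactly when $P(y)$ and $E(y)$ have a common null vector.

\begin{defn}
A nonzero vector $v$ of a $\triangle_q$-module is a {\it highest vector of type $\s$} if
$$
P(r)v=0,\qquad X(r)v=e_1v,\qquad \beta v=\omega^*v,\qquad\gamma v=\omega^\e v.
$$
\end{defn}

This notion is unchanged when $\s$ is permuted. By Lemma \ref{lem:C} the vector $m_0\in M(\s)$ is highest of type $\s$. By \eqref{marginal} a module with a highest vector has a marginal weight.

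\begin{lem}\label{lem:type}
If $v\in\ker P(r)$ is an eigenvector of $X(r)$, $\beta$ and $\gamma$, then $v$ is a highest vector of some type with first entry $r$.
\end{lem}
\begin{proof}
By \eqref{omega} the three eigenvalues prescribe $e_1,e_2,e_3$. Take for the $s_j$ the roots of $x^4-e_1x^3+e_2x^2-e_3x+r^2$.
\end{proof}

\begin{lem}\label{lem:highest}
A finite-dimensional irreducible $\triangle_q$-module with a marginal weight contains a highest vector.
\end{lem}
\begin{proof}
By Schur's lemma $\alpha,\beta,\gamma$ act as scalars. Choose $r$ and $v\neq0$ with $P(r)v=E(r)v=0$. If $r^2\neq1$ then $v$ is an eigenvector of $X(r)$. If $r^2=1$ then $E(r)$ is a scalar, hence zero. In that case $X(r)$ preserves $\ker P(r)$ by \eqref{marginal}, so it has an eigenvector there. Apply Lemma \ref{lem:type}.
\end{proof}

The next lemma is needed only because Theorem \ref{thm:quotient}(i) does not assume a marginal weight.

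\begin{lem}\label{lem:small}
An irreducible $\triangle_q$-module of dimension $n<\dbar$ has a marginal weight.
\end{lem}
\begin{proof}
Suppose not. Regard $P(y)$ and $E(y)$ as $n\times n$ matrices over $R=\F[y,y^{-1}]$, and put $\chi(y)=\det P(y)$. The two matrices have no common null vector at any point of $\F^\times$, so their rows together generate $R^n$. By \eqref{PX}, right multiplication by $E(y)$ therefore induces a surjection
$$
R^n/R^nP(q^{-2}y)\to R^n/R^nP(y).
$$
Hence $\chi(y)$ divides $\chi(q^{-2}y)$. Both have extreme terms of degrees $n$ and $-n$, so they are proportional. Thus all exponents occurring in $\chi$ are congruent modulo $\dbar$.

As $n<\dbar$, this forces $\dbar=2n$ and $\chi(y)=\pm((qy)^n+(qy)^{-n})$. Then $q^{2n}=-1$, so $\chi$ is a scalar multiple of $y^{-n}(y^{\dbar}-1)$ and has $1$ as a simple root. Consequently $\ker P(1)^2=\ker P(1)$ is spanned by a nonzero vector $v$. Since $E(1)$ is a scalar, \eqref{PX} gives $P(1)^2X(1)v=0$. Hence $P(1)X(1)v=0$, and $q$ is a marginal weight, a contradiction.
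\end{proof}

\begin{lem}\label{lem:universal}
If $v\in V$ is highest of type $\s$, then $p\mapsto p(A)v$ is a $\triangle_q$-module homomorphism $M(\s)\to V$.
\end{lem}
\begin{proof}
This map $\iota$ commutes with $A,\beta,\gamma$. Consider the subspace of those $p$ with $\iota(Bp)=B\iota(p)$ and $\iota(Cp)=C\iota(p)$. It contains $m_0$, because $m_0$ and $v$ have the same type. It is $A$-invariant by \eqref{BA} and \eqref{CA}. So it is all of $M(\s)$.
\end{proof}

In particular, permuting $\s$ does not change the module structure of $M(\s)=\F[x]$ or of $W(\s,\tau)$. It changes only the basis $\{m_h\}$. We use this freely.

\begin{lem}\label{lem:shift}
Let $k\in\N$, let $i\neq j$, and suppose that $s_is_jq^{2k}=1$. Then $p_{i,k}=p_{j,k}$, this polynomial is highest of type $\s^{\{i,j\}}$, and the ideal $(p_{i,k})$ is a submodule of $M(\s)$. For $(i,j)=(1,2)$, the map $m_h\mapsto m_{k+h}$ embeds $M(\bt)$ into $M(\s)$, where
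$$
\bt=\Big(\frac{r}{s_1s_2};\ s_2^{-1},\ s_1^{-1},\ s_3,\ s_4\Big).
$$
\end{lem}
\begin{proof}
We may assume $(i,j)=(1,2)$. The polynomials $p_{1,k}$ and $p_{2,k}$ have the same factors in opposite orders. Note that $r/(s_1s_2)=rq^{2k}$ and $s_2^{-1}=s_1q^{2k}$. By \eqref{theta} and \eqref{psi}, the scalars $\theta_h,\theta^*_h,\varphi_h$ of $\bt$ are the scalars $\theta_{k+h},\theta^*_{k+h},\varphi_{k+h}$ of $\s$. By Lemma \ref{lem:parity} the two types have the same $\omega^\e$. So the map commutes with $A,B,\gamma$.
\end{proof}

\section{The Casimir element and the types of highest vectors}\label{s:Casimir}

By \cite[Lemma 6.1 and Theorem 6.2]{T} the {\it Casimir element}
$$
\Omega=q^{-1}ACB+q^{-2}A^2+q^{-2}B^2+q^2C^2-q^{-1}A\alpha-q^{-1}B\beta-qC\gamma
$$
is central in $\triangle_q$. Let $\sigma_1,\ldots,\sigma_4$ be the elementary symmetric functions of the four scalars $z_j=s_j+s_j^{-1}$. Then $\sigma_1=\omega$ and $\sigma_2=e_2+(e_2+e_1e_3)r^{-2}-4$.

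\begin{lem}\label{lem:Casimir}
$\Omega$ acts on $M(\s)$ as the scalar $q^2+q^{-2}-6-\sigma_2$.
\end{lem}
\begin{proof}
It suffices to evaluate $\Omega m_0$. By \eqref{CA} and \eqref{omega},
\begin{gather*}
q^{-1}\theta_0^*AC+q^{-2}A^2+q^2C^2=X(r^{-1})X(r)+\frac{(q^2-q^{-2})B-(q-q^{-1})\beta}{qr},\\
q^{-1}\omega A+q\omega^\e C=e_1X(r^{-1})+e_3r^{-2}X(r).
\end{gather*}
Since $X(r)m_0=e_1m_0$, the terms in $X(r^{-1})$ cancel. What remains is $m_0$ times
$$
-e_1e_3r^{-2}+\theta_0^*(q^{-1}r+qr^{-1})-(r+r^{-1})\omega^*=q^2+q^{-2}-6-\sigma_2.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:linkage}
If a quotient of $M(\s)$ contains a highest vector of type $\s'$, then $\s'$ is a permutation of $\s^J$ for some $J$ of even size.
\end{prop}
\begin{proof}
By Lemma \ref{lem:universal} the elements $\alpha,\beta,\gamma,\Omega$ act as the same scalars on $M(\s)$ and $M(\s')$. So $\s$ and $\s'$ share $\sigma_1,\sigma_2,\omega^*,\omega^\e$. Squaring \eqref{pm} gives $\prod_j(2\pm z_j)=(\omega^*\pm\omega^\e)^2$, whence
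$$
\sigma_3=\omega^*\omega^\e-4\sigma_1,\qquad \sigma_4=(\omega^*)^2+(\omega^\e)^2-4\sigma_2-16.
$$
These are identities in $\mathbb Z[r^{\pm1},s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}]$, so they hold in every characteristic. Thus $\s$ and $\s'$ have the same multiset $\{z_j\}$. After a permutation, $\s'$ is therefore some $\s^J$ with its first entry multiplied by a sign $\epsilon$.

It remains to arrange that $|J|$ is even and $\epsilon=1$. If $s_j=\pm1$, then adding $j$ to $J$ or removing it merely multiplies the first entry of $\s^J$ by $s_j$. If $|J|$ is odd, Lemma \ref{lem:parity} gives $\omega^*=\epsilon\omega^\e$. So some $s_j$ equals $\epsilon$ by \eqref{pm}, and we change $J$ at $j$. If $|J|$ is even and $\epsilon\neq1$, then $\omega^*=\omega^\e=0$. So some $s_i=1$ and some $s_j=-1$, and we change $J$ at both $i$ and $j$.
\end{proof}

\section{A bidiagonal operator and the type $\s^{-1}$}\label{s:D}

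Define linear maps $D,L,U$ on $M(\s)$ by
\begin{gather*}
Dm_h=\xi_hm_{h+1}+\psi_hm_h,\qquad\text{where}\quad\xi_h=\frac{1-r^2q^{2h}}{rq^{2h+1}},\\
Lm_h=(1-q^{2h})m_{h-1},\qquad Um_h=m_h+qs_1^{-1}(q^{-2h}-1)m_{h-1}.
\end{gather*}
They commute with the shift $m_h\mapsto m_{h+\dbar}$, so they also act on $W(\s,\tau)$. On both modules $U$ is unitriangular, hence invertible.

\begin{lem}\label{lem:factor}
On $M(\s)$ we have $P(r^{-1})=LD$ and $e_3r^{-1}-rX(r^{-1})=UD$.
\end{lem}
\begin{proof}
The first identity amounts to \eqref{psi} together with
$$
\theta_h^*-qr^{-1}-q^{-1}r=(1-q^2u)\xi_h.
$$
For the second, apply both sides to $m_h$ and use Lemma \ref{lem:C}. On each side $m_{h+1}$ has coefficient $\xi_h$ and $m_{h-1}$ has coefficient $q\varphi_h/(su)$. The coefficients of $m_h$, multiplied by $r$, are
$$
e_3-q^{-1}r^2\theta_h-qr\rho_h\qquad\text{and}\qquad r\psi_h+\frac{(1-r^2u)(1-q^2u)}{q^2su^2}.
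$$
By \eqref{expand} both are equal to
$$
\frac{1+q^{-2}}{su^2}-\frac{f+s^{-1}+q^{-2}r^2s^{-1}}{u}+sg+\frac{r^2}{s}-sr^2u.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:D}
\begin{enumerate}
\item A nonzero vector $v$ of $M(\s)$ or of $W(\s,\tau)$ is highest of type $\s^{-1}$ if and only if $Dv=0$.
\item On $W(\s,\tau)$ we have
\begin{equation}\label{det}
\det D=(rs_1)^{-\dbar}\prod_{j=2}^4\big(1-(s_1s_j)^{\dbar}\big)-\delta\big((qr)^{\dbar}-(qr)^{-\dbar}\big).
\end{equation}
In particular, $\det D=0$ if and only if \eqref{condb} holds.
\end{enumerate}
\end{prop}
\begin{proof}
(i): By Lemma \ref{lem:parity} the conditions on $\beta$ and $\gamma$ hold automatically. The other two conditions are $P(r^{-1})v=0$ and $X(r^{-1})v=e_3r^{-2}v$. By Lemma \ref{lem:factor} they say that $LDv=UDv=0$, and $U$ is invertible.

(ii): Since $w_{\dbar}=\delta w_0$, the determinant is $\prod_h\psi_h+(-1)^{\dbar-1}\delta\prod_h\xi_h$, with $h$ running from $0$ to $\dbar-1$. Formula \eqref{det} follows from $\prod_h(1-xq^{2h})=1-x^{\dbar}$ and $\prod_hq^{2h}=(-1)^{\dbar-1}$. By Lemma \ref{lem:dictionary} it is the right side of \eqref{condb} minus the left side.
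\end{proof}

\section{Proof for Theorems \ref{thm:quotient} and \ref{thm:irr}}\label{s:irr}

\begin{prop}\label{prop:submodule}
Let $I$ be a submodule of $M(\s)$ of codimension $n$, where $0<n<\dbar$. Then there are $i\neq j$ and $0<k\leq n$ such that $s_is_jq^{2k}=1$ and $I\subseteq(p_{i,k})$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:C}, a nonzero polynomial $v$ of degree $h$ satisfies
\begin{equation}\label{degree}
\deg X(y)v\leq h\iff y=rq^{2h}.
\end{equation}
Write $I=(p)$ with $p$ monic of degree $n$, and put $r'=rq^{2n}$. The vectors $Bp$ and $X(r')p$ lie in $I$ and have degree at most $n$. So they are scalar multiples of $p$, and leading coefficients show that $P(r')p=0$. By Lemma \ref{lem:type} and Proposition \ref{prop:linkage}, $p$ is highest of type $\s^J$, where $|J|$ is even and $r/s_J=r'$. Thus $s_Jq^{2n}=1$, and $J$ is not empty.

Suppose that $J=\{i,j\}$. By Lemma \ref{lem:shift}, $p_{i,n}$ is highest of the same type as $p$. If $p-p_{i,n}$ were nonzero, it would be an eigenvector of $X(r')$ of degree less than $n$, contrary to \eqref{degree}. So $p=p_{i,n}$.

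Suppose that $|J|=4$. Then $Dp=0$ by Proposition \ref{prop:D}(i). Let $m_k$ be the first basis vector that occurs in $p$, so that $k\leq n$ and $I\subseteq(p_{1,k})$. The coefficient of $m_k$ in $Dp$ shows that $\psi_k=0$. Hence $s_1s_jq^{2k}=1$ for some $j\neq1$. If $k>0$ we are done. If $k=0$ then $s_1s_j=1$, so $\s^J$ is a permutation of $\s^{J\setminus\{1,j\}}$ and the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
By Lemmas \ref{lem:highest}--\ref{lem:universal}, in both parts $V\cong M(\s)/I$ for some type $\s$ and some maximal submodule $I$.

(i): By Proposition \ref{prop:submodule} and maximality, we may permute $\s$ so that $I=(m_k)$ and $s_1s_2q^{2k}=1$, where $k=\dim V$. Then $\lambda=\pm q^{k-1}$. Choosing the overall sign of $(a,b,c,\lambda)$ so that $\lambda=q^{k-1}$, we get $V\cong V_{k-1}(a,b,c)$.

(ii): The operator $T(A)$ commutes with the action on $V$, so it is a scalar $\tau$ by Schur's lemma. Hence $V$ is a quotient of $W(\s,\tau)$, which has dimension $\dbar\leq\dim V$.
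\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Note that $\lambda^2=q^{2(k-1)}$ means $s_1s_2q^{2k}=1$, and $\delta=0$ means $T(\theta_0)=\tau$. So the criterion fails if and only if there are $i\neq j$ and $0<k<\dbar$ with
$$
s_is_jq^{2k}=1,\qquad T(qs_i+q^{-1}s_i^{-1})=\tau.
$$
By \eqref{T} the second equation holds if and only if $p_{i,k}$ divides $T(x)-\tau$. If such $i,j,k$ exist, then $(p_{i,k})$ gives a nonzero proper submodule of $W(\s,\tau)$. Conversely, if $W(\s,\tau)$ has such a submodule, Proposition \ref{prop:submodule} applied to its preimage in $M(\s)$ supplies $i,j,k$.
\end{proof}

\section{Proof for Theorem \ref{thm:bijection}}\label{s:bijection}

We first express Definition \ref{defn:simeq} in terms of $(\s,\tau)$. All three moves preserve $\tau$. Move (i) permutes $\s$. Move (ii) sends $\s$ to $\s^{\{1,2\}}$, and is allowed when $s_1s_2q^{2k}=1$ for some $0<k<\dbar$. Move (iii) sends $\s$ to a permutation of $\s^{-1}$. It requires \eqref{condb}, which says that $\det D=0$, and \eqref{conda}, which holds whenever $r^{2\dbar}\neq1$.

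\begin{lem}\label{lem:move}
If $|J|=2$ and $s_J^{\dbar}=1$, then $(\s,\tau)\simeq(\s^J,\tau)$.
\end{lem}
\begin{proof}
If $s_J=1$ then $\s^J$ is a permutation of $\s$. Otherwise combine moves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
Suppose that one move leads from $(\s,\tau)$ to $(\s',\tau)$. Then $W(\s,\tau)$ contains a highest vector of type $\s'$. For the three moves it is, respectively, $w_0$, the vector $w_k$ (Lemma \ref{lem:shift}), and a null vector of $D$ (Proposition \ref{prop:D}). By Lemma \ref{lem:universal} there is a nonzero homomorphism $W(\s',\tau)\to W(\s,\tau)$. The dimensions agree, so it is an isomorphism as soon as either module is irreducible. By Theorem \ref{thm:irr}, ${\bf PM}_{\dbar}$ is closed under $\simeq$ and the map in the statement is well defined. It is onto by Theorem \ref{thm:quotient}(ii).

For injectivity, suppose that $W(\s,\tau)\cong W(\s',\tau')$ is irreducible. The action of $T(A)$ shows that $\tau=\tau'$. By Proposition \ref{prop:linkage} we may assume that $\s'=\s^J$ with $|J|$ even. If $J$ is empty there is nothing to prove. Below, $J^c$ denotes the complement of $J$.

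($|J|=4$): Here $\det D=0$ by Proposition \ref{prop:D}(i). If $r^{2\dbar}\neq1$ then move (iii) applies. If $r^{2\dbar}=1$, then \eqref{det} gives $s_K^{\dbar}=1$ for some $K=\{1,j\}$. Since $s_Ks_{K^c}=r^2$, also $s_{K^c}^{\dbar}=1$. Two applications of Lemma \ref{lem:move} give $(\s,\tau)\simeq(\s^K,\tau)\simeq(\s^{-1},\tau)$.

($|J|=2$): Put $r'=r/s_J$. The scalar $qr'+q^{-1}r'^{-1}$ is an eigenvalue of $B$ on $W(\s,\tau)$, so it is some $\theta_h^*$. Hence $r/r'=s_J$ or $rr'=s_{J^c}$ is a power of $q^2$. In the first case Lemma \ref{lem:move} finishes the proof. In the second case it gives $(\s,\tau)\simeq(\s^{J^c},\tau)$, so $W(\s^{J^c},\tau)\cong W(\s^J,\tau)$ by the first paragraph. As $\s^J=(\s^{J^c})^{-1}$, the previous case gives $(\s^{J^c},\tau)\simeq(\s^J,\tau)$.
\end{proof}

\section{Proof for Theorem \ref{thm:V}}\label{s:V}

Put $k=n+1$ and $\lambda=q^n$. Then $0<k<\dbar$ and $s_1s_2q^{2k}=1$, and
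$$
V:=V_n(a,b,c)=M(\s)/(p_{1,k})=M(\s)/(p_{2,k}).
$$

\begin{proof}[Proof of Theorem \ref{thm:V}{\rm (i)}]
The products $s_is_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ are the scalars $q^{-k}a^{\pm1}bc^{\pm1}$. The set $\{q^{k-2h}\mid0<h<k\}$ is closed under inversion. So the criterion fails if and only if
\begin{equation}\label{mixed}
s_is_jq^{2h}=1\quad\text{for some } i\in\{1,2\},\ j\in\{3,4\},\ 0<h<k.
\end{equation}
If \eqref{mixed} holds, then $(p_{i,h})/(p_{i,k})$ is a nonzero proper submodule of $V$.

Conversely let $V$ be reducible. By Proposition \ref{prop:submodule} there are $i\neq j$ and $0<h<k$ such that $s_is_jq^{2h}=1$ and $p_{i,h}$ divides $p_{1,k}$. Since $q^{2h}\neq q^{2k}$, the set $\{i,j\}$ is not $\{1,2\}$. Hence \eqref{mixed} holds unless $\{i,j\}=\{3,4\}$. In that case $qs_3+q^{-1}s_3^{-1}$ is a root of $p_{1,k}=p_{2,k}$. After exchanging $s_1$ and $s_2$ if necessary, this means that $s_1s_3q^{2\ell}=1$ for some $0<\ell\leq k$. If $\ell<k$, this is \eqref{mixed}. If $\ell=k$ then $s_3=s_2$, so $s_2s_4q^{2h}=1$, which is again \eqref{mixed}.
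\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}{\rm (ii)}]
Let $V$ be irreducible. Inverting $a$ or $c$ exchanges $s_1,s_2$ or $s_3,s_4$, and so leaves $V$ unchanged. To invert $b$, take $\bt$ as in Lemma \ref{lem:shift}. That lemma, applied to $\bt$ and $\dbar-k$, identifies $V$ with the span of $w_{\dbar-k},\ldots,w_{\dbar-1}$ in the module $W(\bt,\tau)$ with $\delta=0$. The operator $D$ of $\bt$ preserves this span and is triangular on it, with the diagonal entry $\psi_{\dbar-k}=0$. By Proposition \ref{prop:D}(i), $V$ contains a highest vector of type $\bt^{-1}$. This is a permutation of the type of $(a,b^{-1},c,\lambda)$, so $V$ is a quotient of $M_\lambda(a,b^{-1},c)$. The polynomial $p_{1,k}$ does not involve $b$, and $p_{1,k}(A)$ vanishes on $V$. Comparing dimensions gives $V\cong V_n(a,b^{-1},c)$.

So the map in the statement is well defined, and it is onto by Theorem \ref{thm:quotient}(i). Put $[k]=(q^k-q^{-k})/(q-q^{-1})$, which is nonzero. The traces of $A$ and $B$ on $V$ are $[k](a+a^{-1})$ and $[k](b+b^{-1})$. By Lemma \ref{lem:C} the trace of $C$ is
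$$
\sum_{h=0}^{k-1}\rho_h=\frac{[k]}{q^kr}\big(s_2+s_3+s_4-q^{-2k}s_1^{-1}\big)=[k](c+c^{-1}).
$$
Hence $V$ determines the $\{\pm1\}^3$-orbit of $(a,b,c)$, and the map is injective.
\end{proof}

\end{document}
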